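\documentclass[aps,a4paper,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}

\title{Radiative neutralino production with polarized beams: the exact photon spectrum and a lower bound that separates minimal from nonminimal supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the process $e^+e^-\to\tilde\chi^0_1\tilde\chi^0_1\gamma$ with longitudinally polarized beams at tree level. Comparisons of benchmark points have suggested that its rate could distinguish the nonminimal supersymmetric standard model (NMSSM) from the minimal one (MSSM). We give a test that applies to the whole MSSM, with arbitrary complex $M_1$, $M_2$, $\mu$ and arbitrary $\tan\beta$. We first obtain the energy and angle distribution of the photon in closed form, for all masses and mixings. We then prove that, for a neutralino of mass $m$, charginos of mass at least $m_C$ and a given right selectron mass, the MSSM rate has a positive lower bound if and only if $m_C^2>m^2+m_W^2$. The bound is explicit. For $m_C(m_C-m)\ge m_W^2$ it rests on the optimal inequality $|N_{11}|^2\ge (m_C-m)^2/[(m_C-m)^2+m_Z^2\sin^2\theta_w]$. The NMSSM obeys no such bound. The published rate of the NMSSM benchmark of Pandita and Sharma, $3.5$~fb at polarizations $(0.8,-0.6)$, is about half of our bound for MSSM points with the same three masses.
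\end{abstract}
\maketitle

\section{Introduction}

If supersymmetry is realized near the weak scale, its discovery will raise the question of which supersymmetric model has been found. The minimal supersymmetric standard model (MSSM) has four neutralinos, which are mixtures of the bino, the neutral wino and two higgsinos~\cite{HK}. The nonminimal model (NMSSM) generates the $\mu$ term from the vacuum expectation value of a singlet~\cite{NMSSM}. Its chargino mass matrix is unchanged, but its neutralinos can contain a fifth component, the singlino.

When $R$ parity is conserved and $\tilde\chi^0_1$ is the lightest superpartner, a pair of these particles leaves no trace in a detector. It can be tagged by a photon,
\begin{equation}
e^-(p_1)+e^+(p_2)\to\tilde\chi^0_1(k_1)+\tilde\chi^0_1(k_2)+\gamma(q),
\label{proc}
\end{equation}
and this channel can be open at a linear collider when all other superpartners are out of reach.

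The process was first studied for photinos~\cite{early,GP}. For general mixing, helicity amplitudes were given in Ref.~\cite{Choi99}. The polarized squared matrix element was given in Ref.~\cite{DKL} and integrated numerically. A detector simulation showed that the neutralino mass and the polarized cross sections can be measured~\cite{BKLL}, and grand unified scenarios were examined in Ref.~\cite{PP}. Dark matter studies of the same signature have used a universal photon radiator~\cite{BMP}, analytic spectra for contact interactions~\cite{DHKST}, or the unintegrated matrix element for charged scalar exchange~\cite{HT}.

Basu, Pandita and Sharma~\cite{BPS}, and Pandita and Sharma~\cite{PS} for polarized beams, compared an NMSSM benchmark with two MSSM scenarios. They found a smaller rate in the NMSSM, and Ref.~\cite{PS} suggested that the event rate might identify the model. Such a comparison leaves open whether some other MSSM point gives the same small rate. The established ways of separating the two neutralino sectors use further channels. They rely on sum rules over all neutralino pairs~\cite{CKMZ}, or on fits to chargino and $\tilde\chi^0_1\tilde\chi^0_2$ production~\cite{MHFF,MPR}.

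In this paper we obtain a test that needs only the process (\ref{proc}), the neutralino and right selectron masses, and a lower limit on the chargino mass. Our main result is the lower bound (\ref{floor}) on the MSSM cross section, together with the exact condition for such a bound to exist. It has two ingredients. One is a closed formula for the photon spectrum that keeps the full selectron propagators and the $Z$ interference. The other is a bound on the bino fraction of $\tilde\chi^0_1$, which is optimal outside a narrow range of masses. It is familiar that heavy charginos force the lightest MSSM neutralino to be mostly bino. To our knowledge, the optimal form of this statement, the closed formula and the bound on the rate are new. We work at tree level and neglect the electron mass and selectron mixing.

The paper is organized as follows. In Sec.~\ref{sec:signal} we derive the photon spectrum and bound the couplings that enter it. Section~\ref{sec:bkg} deals with the backgrounds. In Sec.~\ref{sec:pol} we prove the bound on the polarized rate and apply it to the NMSSM. Section~\ref{sec:concl} contains our conclusions. Mass matrices, couplings and angular integrals are collected in two appendices.

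\section{Radiative Neutralino Production}
\label{sec:signal}

Let $\sigma_R$ and $\sigma_L$ be the cross sections for $e^-_Re^+_L$ and $e^-_Le^+_R$. Each involves the $Z$ boson and one selectron. We write $m>0$ for the neutralino mass, $M\ge m$ for the mass of that selectron, and
\begin{equation}
f_B=|N_{11}|^2,\qquad f_S=|N_{15}|^2,\qquad \delta=|N_{13}|^2-|N_{14}|^2 .
\end{equation}
Here $N$ is the neutralino mixing matrix, and $f_S=0$ in the MSSM. With $Q=k_1+k_2$, $s'=Q^2$ and $D_Z=s'-m_Z^2+im_Z\Gamma_Z$, the couplings enter through (see Appendix~\ref{app:mass})
\begin{align}
y_R^2&=2g'^2f_B, & \zeta_R&=-\frac{g'^2\delta}{D_Z},\nonumber\\
y_L^2&=\tfrac12g^2|N_{12}+\tan\theta_wN_{11}|^2, &
\zeta_L&=-\frac{(g^2-g'^2)\,\delta}{2D_Z}.
\label{coupl}
\end{align}
The calculation is the same for both helicities, so we drop the label.

\subsection{Cross Section for the Signal Process}

Let $x=2E_\gamma/\sqrt s$, and let $\theta$ be the angle between the photon and the electron beam. We define
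\begin{gather}
a_{1,2}=2p_{1,2}\cdot q=\tfrac12sx(1\mp\cos\theta),\qquad
b_i=2p_i\cdot Q=s-a_i,\nonumber\\
a=a_1a_2,\qquad c=a_1+a_2=s-s',\qquad
\beta_\chi=\sqrt{1-4m^2/s'},\\
\Delta=M^2-m^2,\qquad A_i=\Delta+\tfrac12b_i .\nonumber
\end{gather}
All of these are fixed by the photon momentum, and $b_1b_2=ss'+a$. The unobserved momenta enter through
\begin{equation}
X=2p_1\cdot k_1=\tfrac12b_1-\xi,\qquad Y=2p_2\cdot k_2=\tfrac12b_2-\eta .
\end{equation}
Momentum conservation gives $2q\cdot k_1=X-Y+a_1$. The selectron denominators are
\begin{equation}
D_1=\Delta+X=A_1-\xi,\qquad D_2=\Delta+Y=A_2-\eta .
\end{equation}
A bar on a function of the momenta denotes the exchange $k_1\leftrightarrow k_2$, which reverses the signs of $\xi$ and $\eta$.

\subsubsection{The amplitude}

Put $F_i=\zeta+y^2/D_i$ and $G=y^2/(D_1D_2)$. After a Fierz rearrangement of the $Z$ diagrams, the amplitude is $e(\mathcal A-\bar{\mathcal A})$ up to a phase, where
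\begin{align}
\mathcal A={}&\frac{F_2}{a_1}\,[\bar u(k_1)(\slashed p_1-\slashed q)\slashed\varepsilon\,u(p_1)]\,[\bar v(p_2)v(k_2)]
-\frac{F_1}{a_2}\,[\bar u(k_1)u(p_1)]\,[\bar v(p_2)\slashed\varepsilon(\slashed p_2-\slashed q)v(k_2)]\nonumber\\
&+2G\,\varepsilon\cdot(p_1-k_1)\,[\bar u(k_1)u(p_1)]\,[\bar v(p_2)v(k_2)] .
\end{align}
The three terms describe emission from the electron, the positron and the selectron. The Ward identity holds because $F_2-F_1+G(Y-X)=0$.

We use the spinor method~\cite{XZC}, with $u(p_1)=|1\rangle$, $\bar v(p_2)=[2|$ and $\langle ij\rangle[ji]=2p_i\cdot p_j$. For one photon helicity we take $\varepsilon^\mu=\langle1|\gamma^\mu|q]/(\sqrt2\langle1q\rangle)$. The first term then vanishes and
\begin{equation}
\mathcal A=-\frac{\sqrt2}{\langle1q\rangle\langle q2\rangle}\;
\bar u(k_1)|1\rangle\;
\langle1|\big(F_1\slashed Q+G\,\slashed k_1\slashed q\slashed p_2\big)v(k_2).
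\label{amp}
\end{equation}
The squared amplitude for the other photon helicity follows from the exchange $1\leftrightarrow2$, which takes $a_1\leftrightarrow a_2$ and $X\leftrightarrow Y$.

\subsubsection{The squared amplitude}

The sum over neutralino spins gives
\begin{align}
\sum|\mathcal A-\bar{\mathcal A}|^2&=\frac2a\big(\mathcal D+\bar{\mathcal D}-2m^2\mathcal I\big),\label{sq}\\
\mathcal D&=X\big\{|F_1|^2s'X+G\,U\,\re F_1+G^2a_2YW\big\},\nonumber\\
\mathcal I&=\re\big[(F_1b_1+Gw)(\bar F_1b_1+\bar G\bar w)^*\big].\nonumber
\end{align}
Here $w=\langle1|\slashed k_1\slashed q\slashed p_2|1]$ and
\begin{align}
W&=|\langle1|\slashed k_1|q]|^2=X(X-Y+a_1)-m^2a_1,\nonumber\\
U&=\mathrm{tr}(\slashed p_1\slashed Q\slashed k_2\slashed p_2\slashed q\slashed k_1)
=X\big[b_2(X-Y)+cY-a\big]+2m^2a .
\end{align}
The trace reduces to traces of four matrices by $\slashed Q\slashed k_2=\slashed k_1\slashed Q$ and $\slashed k_1\slashed p_1\slashed k_1=X\slashed k_1-m^2\slashed p_1$. We omit terms proportional to $\mathrm{Im}\,\zeta$ times the Levi-Civita contraction of $p_1,p_2,q,k_1$. They are odd under reflection in the plane of the beams and the photon, and integrate to zero.

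Substituting $X-Y=D_1-D_2$ and $Y=D_2-\Delta$, one finds
\begin{align}
2s'XD_2+U&=X(b_2D_1+b_1D_2-c\Delta-a)+2m^2a,\nonumber\\
s'XD_2^2+UD_2+a_2YW&=XK+m^2a(D_2+\Delta),\label{ids}\\
K&\equiv sD_1D_2-\Delta(a_1D_2+a_2D_1+a).\nonumber
\end{align}
For $\mathcal I$ we write $k_1=Q/2+k$, so that $2p_1\cdot k=-\xi$, $2p_2\cdot k=\eta$, $2q\cdot k=\eta-\xi$ and $k^2=-s'\beta_\chi^2/4$. Then $w=\frac12sa_2+w_0$ and $\bar w=\frac12sa_2-w_0$, with
\begin{equation}
2\,\re w_0=b_1\eta-(s+a_2)\xi,\qquad
|w_0|^2=sa_2\big[\xi(\xi-\eta)+\tfrac14a_1s'\beta_\chi^2\big].
\end{equation}
The $y^4$ term of $\mathcal I$ is $y^4E/(D_1\bar D_1D_2\bar D_2)$, where
\begin{align}
E&=(b_1A_2+\tfrac12sa_2)^2-|w_0-b_1\eta|^2=E_0-sa_2\xi^2-(sb_1-a)\,\xi\eta,\nonumber\\
E_0&=(b_1A_2+\tfrac12sa_2)^2-\tfrac14ss'a\beta_\chi^2 .
\end{align}

Let $\av{\cdots}$ be the average over the direction of $\mathbf k_1$ in the rest frame of $Q$. It is invariant under $k_1\leftrightarrow k_2$. The average of (\ref{sq}) is therefore $(4/a)(|\zeta|^2t_Z+y^2\re\zeta\;t_I+y^4t_e)$, with
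\begin{align}
t_Z&=s'\av{X^2}-m^2b_1^2,\nonumber\\
t_I&=\av{\frac{X^2(b_2D_1+b_1D_2-c\Delta-a)+2m^2aX-m^2b_1[b_1D_2+(s+a_2)D_1+a-c\Delta]}{D_1D_2}},\nonumber\\
t_e&=\av{\frac{X^2K+m^2aX(D_2+\Delta)}{D_1^2D_2^2}-\frac{m^2E}{D_1\bar D_1D_2\bar D_2}}.
\label{avs}
\end{align}

\subsubsection{The photon spectrum in closed form}

The flux factor is $1/(2s)$, the identical neutralinos give $1/2$, the pair phase space is $\beta_\chi/(8\pi)$, and the photon phase space is $sx\,dx\,d\cos\theta/(32\pi^2)$. Hence
\begin{equation}
\frac{d^2\sigma}{dx\,d\cos\theta}
=\frac{\alpha\,\beta_\chi}{16\pi^2s^2x\sin^2\theta}
\Big[|\zeta|^2t_Z+y^2\,\re\zeta\;t_I+y^4t_e+(a_1\leftrightarrow a_2)\Big].
\label{spec}
\end{equation}
To evaluate (\ref{avs}) we use $X=D_1-\Delta$, $\xi^2=A_1^2-D_1\bar D_1$ and
\[
\frac{2A_1}{D_1\bar D_1}=\frac1{D_1}+\frac1{\bar D_1},\qquad
\frac{2\xi}{D_1\bar D_1}=\frac1{D_1}-\frac1{\bar D_1},
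\]
together with the same partial fractions for $D_2$. The result is
\begin{align}
t_Z={}&\tfrac13s'\beta_\chi^2b_1^2,\label{tZ}\\
t_I={}&b_2J_2+b_1(\tfrac12b_1-\Delta+\Delta^2L_1)-(c\Delta+a)(J_1-\Delta L_2+\Delta^2I)\nonumber\\
&+2m^2a(L_2-\Delta I)-m^2b_1\big[b_1L_1+(s+a_2)L_2+(a-c\Delta)I\big],\label{tI}\\
t_e={}&s(J_1-\Delta L_2+\Delta^2I)-\Delta a_1(L_2-2\Delta I+\Delta^2I_{21})\nonumber\\
&-\Delta a_2(J_3-\Delta/d_2+\Delta^2I_{12})-\Delta a(1/d_2-2\Delta I_{12}+\Delta^2I_{22})\nonumber\\
&+m^2a(I+\Delta I_{12}-\Delta I_{21}-\Delta^2I_{22})\nonumber\\
&-m^2\Big[(E_0-sa_2A_1^2)\frac{I+I'}{2A_1A_2}+\frac{sa_2L_2}{A_2}-(sb_1-a)\frac{I-I'}2\Big].\label{te}
\end{align}
The functions on the right are given in Appendix~\ref{app:int}. They contain only the four logarithms $L_1$, $L_2$, $I$ and $I'$. Equations (\ref{spec})--(\ref{te}) hold in both the MSSM and the NMSSM.

Several known limits check the result. For $y=0$ it takes the factorized form required for $s$-channel production~\cite{BM},
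\begin{equation}
\frac{d^2\sigma}{dx\,d\cos\theta}=\frac{2\alpha}{\pi}\,
\frac{(1-x/2)^2+\frac14x^2\cos^2\theta}{x\sin^2\theta}\;
\frac{|\zeta|^2s'\beta_\chi^3}{48\pi}.
\label{Zonly}
\end{equation}
For $\Delta\to\infty$ we have $K\to s'\Delta^2$ and $E\to b_1^2\Delta^2$, and (\ref{avs}) gives (\ref{Zonly}) with $\zeta$ replaced by $\zeta+y^2/\Delta$. For a photon collinear with the electron, $K\to s'D_1^2$ and $E\to s^2D_1\bar D_1$. The propagator $1/D_1$ then cancels, as collinear factorization demands.

\subsection{Photon Energy Distribution near the Endpoint}

At the endpoint $x=1-4m^2/s$ we have $\xi=\eta=0$ and $m^2=s'/4$. There
\[
K=s'(\Delta+\tfrac12s)^2+\tfrac14sa,\qquad
E=\big[b_1(\Delta+\tfrac12s)+\tfrac12a\big]^2 .
\]
Inserting these values in (\ref{avs}) gives
\[
t_Z=t_I=0,\qquad t_e=\frac{s\,a\,a_2^2}{16A_1^2A_2^2}.
\]
The averages are even in $\beta_\chi$, so
\begin{equation}
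\frac{d^2\sigma}{dx\,d\cos\theta}
=\frac{\alpha\,y^4s^3x^3(1+\cos^2\theta)}{2048\,\pi^2A_1^2A_2^2}\;\beta_\chi+O(\beta_\chi^3).
\label{end}
\end{equation}
A radiator multiplying the nonradiative cross section would vanish as $\beta_\chi^3$. The exact spectrum has an $S$-wave term, and this term does not depend on the $Z$ coupling. It is the crossed form of the internal bremsstrahlung known from neutralino annihilation at rest~\cite{VIB}. A similar change of threshold behavior occurs for radiation from charged final states~\cite{CHKRW}.

\subsection{Dependence on $M_1$, $M_2$, $\mu$ and $\tan\beta$}
\label{sec:mix}

By (\ref{coupl}), $\sigma_R$ depends on the neutralino mixing only through $f_B$ and $\delta$. Let $\mathcal P(m,m_C)$ be the set of all MSSM points with
\[
m_{\tilde\chi^0_1}=m,\qquad m_{\tilde\chi^\pm_1}\ge m_C .
\]
The parameters $M_1$, $M_2$ and $\mu$ may be complex and are unrelated to each other, and $\tan\beta$ is arbitrary. We put
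\begin{equation}
\nu=m_Z\sin\theta_w,\qquad \Lambda=m_C^2-m^2,\qquad \mu_0^2=m_C^2-m_W^2 .
\end{equation}
We shall prove that, if $\Lambda>m_W^2$, every point of $\mathcal P(m,m_C)$ satisfies
\begin{equation}
f_B\ge f_0\equiv\frac{\varrho_0^2}{\varrho_0^2+\nu^2},\qquad
\varrho_0=\begin{cases}
m_C-m, & m_C(m_C-m)\ge m_W^2,\\[1mm]
m_W\sqrt{1-m^2/\mu_0^2}, & \text{otherwise},
\end{cases}
\label{f0}
\end{equation}
and
\begin{equation}
|\delta|\le\epsilon f_B,\qquad
\epsilon\equiv\frac{\nu^2}{\sqrt{\Lambda(\Lambda-m_W^2)}}\sqrt{1+\frac{m_W^2m_C^2}{\Lambda^2}} .
\label{eps}
\end{equation}
We shall also show that $f_0$ is the exact infimum of $f_B$ in the first case of (\ref{f0}).

\subsubsection{A relation between the chargino and neutralino mass matrices}

Let $\mathcal M_3$ be the wino--higgsino block of the neutralino mass matrix and $\mathcal M_C$ the chargino mass matrix, both given in (\ref{mats}). For a complex vector $u_\perp=(u_2,u_3,u_4)$ define
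\[
H=c_\beta u_3-s_\beta u_4,\qquad H'=c_\beta u_3+s_\beta u_4 ,
\]
where $c_\beta=\cos\beta$ and $s_\beta=\sin\beta$. Call the components of $\mathcal M_3u_\perp$ $(R_2,R_3,R_4)$. Direct multiplication gives
\[
\mathcal M_C\begin{pmatrix}u_2/\sqrt2\\-u_4\end{pmatrix}
=\begin{pmatrix}(R_2-m_WH')/\sqrt2\\R_3\end{pmatrix},\qquad
\mathcal M_C^T\begin{pmatrix}u_2/\sqrt2\\u_3\end{pmatrix}
=\begin{pmatrix}(R_2+m_WH')/\sqrt2\\-R_4\end{pmatrix}.
\]
The singular values of $\mathcal M_C$ and $\mathcal M_C^T$ are at least $m_C$. Adding the two squared norms, we obtain
\begin{equation}
\|\mathcal M_3u_\perp\|^2+m_W^2|H'|^2\ge m_C^2\|u_\perp\|^2 .
\label{key}
\end{equation}
In particular $\|\mathcal M_3u_\perp\|\ge\mu_0\|u_\perp\|$. The choice $u_\perp=(0,s_\beta,c_\beta)$ gives $|\mu|\ge\mu_0$, and $\mu_0>m$ because $\Lambda>m_W^2$.

\subsubsection{The composition of the lightest neutralino}

Now take $u_j=N_{1j}^*$, and put $r=|u_1|$ and $n=\|u_\perp\|$, so that $r^2=f_B=1-n^2$. The last three rows of the mass equation are
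\begin{equation}
\mathcal M_3u_\perp=m\,u_\perp^*+\nu u_1\,(0,c_\beta,-s_\beta).
\label{eig}
\end{equation}
With $z=m_Wu_2-\nu u_1$, the two higgsino rows read
\begin{equation}
c_\beta z=mu_3^*+\mu u_4,\qquad -s_\beta z=mu_4^*+\mu u_3 .
\label{rows}
\end{equation}
Subtract their squared moduli. Also subtract $u_4$ times the second from $u_3$ times the first. This gives
\begin{equation}
(|\mu|^2-m^2)\,\delta=-|z|^2\cos2\beta,\qquad m\delta=zH' .
\label{two}
\end{equation}
The first relation is the exact form of a standard expression for the $Z$ coupling, see for example Ref.~\cite{CPP}. Define $p=|\mu||H'|/m$. We have identically $|H|^2+|H'|^2=|u_3|^2+|u_4|^2+\delta\cos2\beta$, so for $z\ne0$ Eq.~(\ref{two}) implies
\begin{equation}
n^2=|u_2|^2+|H|^2+p^2,\qquad |\mu\delta|=|z|\,p .
\label{norm}
\end{equation}
If $z=0$, then (\ref{rows}) and $|\mu|>m$ force $u_3=u_4=0$, and (\ref{norm}) still holds.

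From (\ref{eig}), $\|\mathcal M_3u_\perp\|^2=m^2n^2+\nu^2r^2+2m\nu\,\re(u_1H)$. Inserting this in (\ref{key}) and using $|\mu|\ge\mu_0$, we find
\begin{equation}
\Lambda n^2\le\nu^2r^2+2m\nu r|H|+\omega^2p^2,\qquad \omega\equiv\frac{m\,m_W}{\mu_0}.
\label{master}
\end{equation}
We shall need
\begin{equation}
\Lambda-\omega^2=\frac{m_C^2(\Lambda-m_W^2)}{\mu_0^2}>0,\qquad
1+\frac{m^2}{\omega^2}=\frac{m_C^2}{m_W^2}.
\label{aux}
\end{equation}

To prove (\ref{f0}) we may assume $n>0$. Put $\varrho=\nu r/n$ and $t=|H|/n\le1$. Since $f_B=\varrho^2/(\varrho^2+\nu^2)$, we must show that $\varrho\ge\varrho_0$. Equations (\ref{norm}) and (\ref{master}) give
\begin{equation}
\Lambda\le\varrho^2+2m\varrho t+\omega^2(1-t^2).
\label{rho}
\end{equation}
The right side is at most $\omega^2+\varrho^2(1+m^2/\omega^2)$. By (\ref{aux}), this proves the second case of (\ref{f0}).

In the first case $\Lambda=\varrho_0^2+2m\varrho_0$, and the condition $m_C\varrho_0\ge m_W^2$ is equivalent to $\omega^2\le m\varrho_0$. Hence $\omega^2(1-t^2)\le2m\varrho_0(1-t)$. If $\varrho<\varrho_0$, the right side of (\ref{rho}) would be strictly less than $\varrho_0^2+2m\varrho_0=\Lambda$, a contradiction. This completes the proof of (\ref{f0}).

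To prove (\ref{eps}) we write (\ref{master}) as
\[
\Lambda|u_2|^2+(\Lambda-\omega^2)p^2
\le\nu^2r^2+2m\nu r|H|-\Lambda|H|^2\le\frac{\nu^2r^2m_C^2}{\Lambda}.
\]
For some angle $\phi\in[0,\pi/2]$ we therefore have
\[
|u_2|\le\frac{\nu r\,m_C}{\Lambda}\sin\phi,\qquad
p\le\frac{\nu r\,\mu_0}{\sqrt{\Lambda(\Lambda-m_W^2)}}\cos\phi .
\]
By (\ref{norm}), $|\delta|\le(\nu r+m_W|u_2|)\,p/\mu_0$. The bound (\ref{eps}) now follows from $(1+k\sin\phi)\cos\phi\le\cos\phi+k\sin\phi\le\sqrt{1+k^2}$, with $k=m_Wm_C/\Lambda$.

\subsubsection{Extremal points}
\label{sec:ext}

Take $\tan\beta=1$. The symmetric higgsino combination then decouples and has mass $|\mu|$. For large positive $M_2$ choose
\begin{equation}
\mu=m_C+\frac{m_W^2}{M_2-m_C},\qquad
M_1=m+\frac{\nu^2}{\mu-m-m_W^2/(M_2-m)} .
\label{extremal}
\end{equation}
The lighter chargino has mass $m_C$, and $m$ is a neutralino mass. As $M_2\to\infty$ the other neutralino masses tend to $m_C$, $m_C+\nu^2/(m_C-m)$ and infinity, so the state of mass $m$ is the lightest. It has $\delta=0$ and $n/r\to\nu/(m_C-m)$. The first case of (\ref{f0}) is therefore optimal.

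The condition $\Lambda>m_W^2$ cannot be weakened. Take $\tan\beta=1$, $M_2=-\mu=m$ and $M_1$ large. Both charginos have mass $\sqrt{m^2+m_W^2}$, and two neutralino masses tend to this value as $M_1\to\infty$. The lightest neutralino is the symmetric higgsino, with mass $m$ and $N_{11}=N_{12}=\delta=0$. This point belongs to $\mathcal P(m,m_C)$ whenever $\Lambda\le m_W^2$, and its cross section for (\ref{proc}) vanishes.

\section{Background Processes}
\label{sec:bkg}

\subsection{The Neutrino Background}

The irreducible background is $e^+e^-\to\nu\bar\nu\gamma$. Its large $W$ exchange part occurs only for $e^-_Le^+_R$, which is why we base the test on $\sigma_R$. For $e^-_Re^+_L$ only the $Z$ contributes, and the spectrum is three times (\ref{Zonly}) with $m=0$ and $|\zeta|=g'^2/|D_Z|$. For partially polarized beams we shall use the background cross sections tabulated in Ref.~\cite{PS}.

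\subsection{The Supersymmetric Background}

Sneutrinos or heavier neutralinos that decay invisibly also give single photons~\cite{DKL,PS}. Their rates are model dependent, but they can only add events. An unsubtracted contribution of this kind may hide a violation of a lower bound on the signal. It cannot produce one.

\section{The Effect of Longitudinal Beam Polarization}
\label{sec:pol}

For beam polarizations $P_{e^-}$ and $P_{e^+}$ the signal is
\begin{equation}
\sigma(P_{e^-},P_{e^+})=\tfrac14(1+P_{e^-})(1-P_{e^+})\,\sigma_R
+\tfrac14(1-P_{e^-})(1+P_{e^+})\,\sigma_L .
\label{pol}
\end{equation}
Two suitable settings determine $\sigma_R$. A lower bound on $\sigma_R$ also bounds (\ref{pol}) at any single setting, whatever the left selectron mass.

\subsection{The Lower Bound in the MSSM}

Fix $\sqrt s>2m$ and $m_{\tilde e_R}$. Fix also any photon acceptance that contains an open part of the physical region and excludes soft and collinear photons. Integrating (\ref{spec}) gives
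\begin{equation}
\sigma_R=f_B^2\,\Sigma_e+f_B\,\delta\,\Sigma_I+\delta^2\,\Sigma_Z .
\label{quad}
\end{equation}
The coefficients are integrals of $t_e$, $t_I$ and $t_Z$, and do not depend on the mixing. In particular, $\Sigma_e$ is the cross section of a pure bino. The form (\ref{quad}) is an integrated squared amplitude, so $|\Sigma_I|\le2\sqrt{\Sigma_e\Sigma_Z}$. With $\varkappa=\sqrt{\Sigma_Z/\Sigma_e}$, this gives in either model
\begin{equation}
f_B-\varkappa|\delta|\le\sqrt{\sigma_R/\Sigma_e}\le f_B+\varkappa|\delta| .
\label{tri}
\end{equation}

We can now state the main result. \emph{The infimum of $\sigma_R$ over $\mathcal P(m,m_C)$ is positive if and only if $m_C^2>m^2+m_W^2$. In that case every point of $\mathcal P(m,m_C)$ satisfies}
\begin{equation}
\sigma_R\ \ge\ f_0^2\min_{|t|\le\epsilon}\big(\Sigma_e+t\Sigma_I+t^2\Sigma_Z\big)
\ \ge\ f_0^2\,\Sigma_e\,\big[\max(0,1-\varkappa\epsilon)\big]^2 .
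\label{floor}
\end{equation}

The inequalities follow from (\ref{f0}), (\ref{eps}) and (\ref{quad}) with $t=\delta/f_B$. It remains to show that the minimum is positive for every $\varkappa$. If it vanished at some $t$, the spectrum with $f_B=1$ and $\delta=t$ would vanish on an open set. By (\ref{avs}) the spectrum is real analytic for $0<x<1-4m^2/s$ and $|\cos\theta|<1$. It would then vanish identically, in contradiction with (\ref{end}). The converse is the second example of Sec.~\ref{sec:ext}.

For $m_C(m_C-m)\ge m_W^2$, the points (\ref{extremal}) have $\sigma_R\to f_0^2\Sigma_e$. The bound (\ref{floor}) then lies below the true infimum by at most a fraction $2\varkappa\epsilon$. It becomes exact as the acceptance shrinks to the endpoint, where $\varkappa\to0$ by (\ref{Zonly}) and (\ref{end}).

\subsection{Comparison with the NMSSM}

The NMSSM has no positive lower bound. For $\lambda\to0$ at fixed $\mu$ and fixed singlino mass $m$, a singlino-like lightest neutralino has $f_B,\delta\to0$, whatever the chargino mass.

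More quantitatively, suppose that $\varkappa\le1$, a condition that involves only $s$, $m$, $m_{\tilde e_R}$ and the cuts. Since $|\delta|\le1-f_B-f_S$, Eq.~(\ref{tri}) gives $\sigma_R\le(1-f_S)^2\Sigma_e$. For $\Lambda>m_W^2$ it follows that every NMSSM point with
\begin{equation}
f_S>f_*\equiv1-f_0(1-\varkappa\epsilon)
\label{fstar}
\end{equation}
has a smaller $\sigma_R$ than every point of $\mathcal P(m,m_C)$, at the same $m$ and $m_{\tilde e_R}$. Table~\ref{tab:f} gives examples.

Consider a $100$~GeV neutralino and charginos too heavy to be pair produced at $\sqrt s=500$~GeV. For $\varkappa\le1$ the MSSM then predicts $0.78\,\Sigma_e\le\sigma_R\le\Sigma_e$. Every singlino fraction above $12\%$ gives a rate below this range.

\begin{table}[h]
\caption{The constants of (\ref{f0}), (\ref{eps}) and (\ref{fstar}) for $m_Z=91.2$~GeV and $\sin^2\theta_w=0.23$. The last column takes the least favorable value $\varkappa=1$.}
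\label{tab:f}
\begin{tabular}{cc|ccc}
\hline
$m$ [GeV] & $m_C$ [GeV] & $f_0$ & $\epsilon$ & $f_*$\\
\hline
97 & 180 & 0.783 & 0.116 & 0.31\\
100 & 250 & 0.922 & 0.042 & 0.12\\
100 & 500 & 0.988 & 0.008 & 0.02\\
\hline
\end{tabular}
\end{table}

The rate also bounds the singlino fraction from below. In the NMSSM the right side of (\ref{eig}) gains the term $\lambda vu_5(0,s_\beta,c_\beta)$, which is orthogonal to the bino term, while (\ref{key}) is unchanged. Hence
\[
(\mu_0-m)^2n^2\le\nu^2f_B+|\lambda v|^2f_S\le\tau^2(1-n^2),
\]
where $n^2=1-f_B-f_S$ and $\tau=\max(\nu,|\lambda|v)$. Combining this with (\ref{tri}) and $|\delta|\le n^2$, we obtain for $\Lambda>m_W^2$ and $\varkappa\le1$
\begin{equation}
1-\sqrt{\frac{\sigma_R}{\Sigma_e}}-\frac{(1+\varkappa)\,\tau^2}{\tau^2+(\mu_0-m)^2}
\ \le\ f_S\ \le\ 1-\sqrt{\frac{\sigma_R}{\Sigma_e}} .
\end{equation}

\subsection{The Benchmark of Pandita and Sharma}

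The NMSSM point of Ref.~\cite{PS} has $m=94$~GeV, $m_{\tilde\chi^\pm_1}=135$~GeV, $m_{\tilde e_R}=137$~GeV and
\[
N_{1j}=(0.48,\,-0.23,\,0.57,\,-0.55,\,0.30).
\]
We use it for a direct comparison with that work, without regard to later experimental limits. Its mixings and rates are taken as published. The remaining numbers are elementary evaluations of our formulas.

The rates are quoted for $\sqrt s=500$~GeV, $x\ge0.02$ and $|\cos\theta|\le0.99$. The values $\sigma(0,0)=1.2$~fb and $\sigma(0.9,-0.6)=3.7$~fb give $\sigma_R=4.87$~fb by (\ref{pol}). The mixings give $f_B=0.230$ and $\delta=0.022$. For these masses, (\ref{f0}) and (\ref{eps}) give $f_0=0.458$ and $\epsilon=0.551$.

We bound $\Sigma_Z$ from (\ref{Zonly}), with $\alpha=1/128$. In terms of $h=4m^2/s'$, the last factor of (\ref{Zonly}) at $\delta=1$ is at most
\[
\frac{g'^4}{192\pi m^2}\,\frac{h(1-h)^{3/2}}{(1-h\,m_Z^2/4m^2)^2}.
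\]
The second fraction has a single maximum, near $h=0.45$, where it is below $0.23$. The whole expression is thus below $274$~fb. The factor multiplying it in (\ref{Zonly}) is at most $(\alpha/\pi)[1+(1-x)^2]/(x\sin^2\theta)$. The angular integral is $\ln199<5.30$, and the integral over $x$ up to the endpoint is below $6.22$. Hence $\Sigma_Z<22.5$~fb.

Applied to the NMSSM point, (\ref{tri}) now gives $\Sigma_e>83$~fb, so that $\varkappa<0.53$. For every MSSM point with the same three masses, (\ref{floor}) yields
\begin{equation}
\sigma_R\ge f_0^2\big(\sqrt{\Sigma_e}-\epsilon\sqrt{\Sigma_Z}\big)^2>8.8~\mathrm{fb}.
\label{bench}
\end{equation}
The least favorable rounding of the published rates and mixings would lower this to $7.6$~fb, still well above $4.87$~fb. Thus no choice of $M_1$, $M_2$, $\mu$, $\tan\beta$ and phases lets the MSSM reproduce both the three masses and the rate of this point, although its singlino fraction is only $9\%$.

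Table~\ref{tab:b} compares the gap with the statistical error $\sqrt{(\sigma+\sigma_B)/\mathcal L}$, where $\sigma_B$ is the neutrino background. The gap is unobservable with unpolarized beams and reaches four to six standard deviations with polarized beams. These figures ignore systematic errors, which are important in this channel~\cite{BKLL}.

\begin{table}[h]
\caption{The NMSSM rate and the background from Ref.~\cite{PS}, compared with the MSSM bound from (\ref{pol}) and (\ref{bench}), for $\mathcal L=500~\mathrm{fb}^{-1}$.}
\label{tab:b}
\begin{tabular}{l|ccc}
\hline
$(P_{e^-},P_{e^+})$ & $(0,0)$ & $(0.8,-0.6)$ & $(0.9,-0.6)$\\
\hline
NMSSM point [fb] & 1.2 & 3.5 & 3.7\\
MSSM lower bound [fb] & 2.2 & 6.5 & 6.7\\
$\sigma_B$ [fb] & 2942 & 250 & 133\\
Gap / statistical error & 0.4 & 4.2 & 5.7\\
\hline
\end{tabular}
\end{table}

\section{Summary and Conclusions}
\label{sec:concl}

We have derived the tree level photon spectrum of $e^+e^-\to\tilde\chi^0_1\tilde\chi^0_1\gamma$ in closed form, for longitudinally polarized beams and arbitrary masses and neutralino mixing. It contains four logarithms. Its endpoint is of $S$-wave type, with a coefficient independent of the $Z$ coupling.

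We have shown that the MSSM rate for right-handed electrons has a positive lower bound exactly when $m_C^2>m^2+m_W^2$, and we have given such a bound explicitly. It assumes neither gaugino mass unification nor CP conservation, and no chargino or heavier neutralino has to be produced. When $\Sigma_Z\le\Sigma_e$, every NMSSM point with a singlino fraction above (\ref{fstar}) violates it. The benchmark of Ref.~\cite{PS}, previously compared with two MSSM scenarios, is separated from all MSSM points with the same three masses.

Three limitations remain. The right selectron mass must be known or confined to a bounded range, over which (\ref{floor}) is then minimized. In the strip $m^2+m_W^2<m_C^2<m\,m_C+m_W^2$, the bound (\ref{f0}) is proved but is not claimed to be optimal. The benchmark lies in this strip, and there (\ref{f0}) and (\ref{extremal}) place the infimum of $f_B$ between $0.458$ and $0.468$. Finally, an application to data would have to include radiative corrections and the beam energy spectrum.

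\appendix

\section{Mass matrices and couplings}
\label{app:mass}

We follow the conventions of Ref.~\cite{HK}. In the basis $(\tilde B,\tilde W^3,\tilde H^0_1,\tilde H^0_2)$, the symmetric neutralino mass matrix $\mathcal M$ has first row $(M_1,0,-\nu c_\beta,\nu s_\beta)$. Its lower block and the chargino mass matrix are
\begin{equation}
\mathcal M_3=\begin{pmatrix}M_2&m_Wc_\beta&-m_Ws_\beta\\ m_Wc_\beta&0&-\mu\\ -m_Ws_\beta&-\mu&0\end{pmatrix},\qquad
\mathcal M_C=\begin{pmatrix}M_2&\sqrt2m_Ws_\beta\\ \sqrt2m_Wc_\beta&\mu\end{pmatrix}.
\label{mats}
\end{equation}
The NMSSM superpotential contains $\lambda SH_1H_2-\kappa S^3/3$. In this model $\mu=\lambda\langle S\rangle$, and $\mathcal M$ has a fifth row and column $(0,0,-\lambda vs_\beta,-\lambda vc_\beta,2\kappa\langle S\rangle)$, with $v=174$~GeV. In both models $N^*\mathcal MN^{-1}$ is diagonal and nonnegative. Thus $u_j=N_{1j}^*$ satisfies $\mathcal Mu=mu^*$.

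Let $\psi$ be the two-component field $e_L$ or $e^c$, $\varphi$ its scalar partner, and $\chi$ the lightest neutralino. The interactions are
\begin{equation}
\mathcal L_{\rm int}=-(y\,\varphi^*\chi\psi+\mathrm{h.c.})
+Z_\mu\big(g_e\,\psi^\dagger\bar\sigma^\mu\psi+g_\chi\,\chi^\dagger\bar\sigma^\mu\chi\big).
\end{equation}
The phase of $y$ has been absorbed in $\varphi$, and $y^2$ is given in (\ref{coupl}). With $g_Z=g/\cos\theta_w$ we have $g_\chi=g_Z\delta/2$. For $e_L$, $g_e=g_Z(\sin^2\theta_w-\frac12)$, and for $e^c$, $g_e=-g_Z\sin^2\theta_w$.

Selectron exchange gives the structure $(\chi\psi)(\chi^\dagger\psi^\dagger)$ with coefficient $y^2/D_i$. By the Fierz identity
\[
(\psi^\dagger\bar\sigma^\mu\psi)(\chi^\dagger\bar\sigma_\mu\chi)=2(\chi\psi)(\chi^\dagger\psi^\dagger),
\]
$Z$ exchange gives the same structure with coefficient $\zeta=2g_eg_\chi/D_Z$. The longitudinal part of the $Z$ propagator drops out against the conserved electron current.

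\section{Angular integrals}
\label{app:int}

In the rest frame of $Q$, $\xi=B_1\,\hat{\mathbf p}_1\cdot\hat{\mathbf k}_1$ and $\eta=-B_2\,\hat{\mathbf p}_2\cdot\hat{\mathbf k}_1$. We define
\[
B_i=\tfrac12\beta_\chi b_i,\qquad
C=-\hat{\mathbf p}_1\cdot\hat{\mathbf p}_2=\frac{ss'-a}{ss'+a},\qquad
d_i=A_i^2-B_i^2>0 .
\]
The averages with one denominator are
\begin{equation}
L_i=\av{\frac1{D_i}}=\frac1{2B_i}\ln\frac{A_i+B_i}{A_i-B_i},\qquad
\av{\frac1{D_i^2}}=\frac1{d_i}.
\end{equation}
Averaging over the azimuth about $\hat{\mathbf p}_2$ replaces $\xi/B_1$ by $C\eta/B_2$, and $\xi^2/B_1^2$ by $\frac12(1-C^2)+\frac12(3C^2-1)\eta^2/B_2^2$. With $\ell=(A_2L_2-1)/B_2$, this gives
\begin{align}
J_1&=\av{\frac X{D_2}}=\frac{b_1}2\,(L_2-\beta_\chi C\ell),\nonumber\\
J_2&=\av{\frac{X^2}{D_2}}=\frac{b_1^2}4\Big[L_2-2\beta_\chi C\ell
+\frac{\beta_\chi^2}2\Big((1-C^2)L_2+(3C^2-1)\frac{A_2\ell}{B_2}\Big)\Big],\\
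J_3&=\av{\frac X{D_2^2}}=\frac{b_1}{2d_2}-\frac{b_1C}{b_2}\Big(\frac{A_2}{d_2}-L_2\Big).\nonumber
\end{align}

The average with two denominators is a standard one~\cite{Somogyi}. Put $\Pi=A_1A_2-B_1B_2C$ and $\rho=\sqrt{\Pi^2-d_1d_2}$. One Feynman parameter gives
\begin{equation}
I=\av{\frac1{D_1D_2}}=\int_0^1\frac{dt}{t^2d_1+2t(1-t)\Pi+(1-t)^2d_2}
=\frac1{2\rho}\ln\frac{\Pi+\rho}{\Pi-\rho}.
\end{equation}
The average $I'=\langle1/(D_1\bar D_2)\rangle$ is the same expression with $C\to-C$.

The averages $I_{jk}=\langle D_1^{-j}D_2^{-k}\rangle$ follow by differentiating with respect to $A_1$ and $A_2$ at fixed $B_i$ and $C$. With $\gamma_1=A_2\Pi-A_1d_2$ and $\gamma_2=A_1\Pi-A_2d_1$,
\begin{gather}
I_{21}=\frac{\gamma_1I+\gamma_2/d_1}{\rho^2},\qquad
I_{12}=\frac{\gamma_2I+\gamma_1/d_2}{\rho^2},\nonumber\\
I_{22}=\frac{B_1B_2C\,I+\gamma_1I_{12}+2\gamma_2I_{21}-B_1^2/d_1}{\rho^2}.
\end{gather}
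The singularities at $B_i=0$ and $\rho=0$ are removable.

\end{document}
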